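# Simultaneous 2nd Price Item Auctions without Bidding Assumptions

Claude

*Autonomous unpublished manuscript*

## Abstract

Welfare guarantees for simultaneous 2nd price auctions (S2PA) are proved for equilibria in which bidders do not overbid or, following Feldman and Shabtai, do not underbid. We show that under incomplete information neither kind of equilibrium need exist, even in mixed strategies, and that the guarantees themselves can fail. We construct markets with $m$ items and independent valuations, each unit-demand or additive, in which *every* Bayes Nash equilibrium in undominated strategies obtains an $O(1/m)$ fraction of the optimal welfare. This is tight.

We then determine what survives. Suppose that each bidder is absent with probability at least $\delta\le 1/2$, and that present bidders are unrestricted. For XOS valuations, the welfare guarantee of S2PA is exactly $\delta$, for the best equilibrium as well as the worst. For subadditive valuations it is $\Theta(\delta)$.

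Finally, we give a prior-free truthful single-item auction whose simultaneous composition obtains $1/3$ of the optimal welfare in every equilibrium for XOS valuations, and $1/12$ for subadditive valuations. More generally, a truthful auction that is $\alpha$-efficient on its own can guarantee at most $1-\alpha$ across approximate equilibria of its composition. We attain this bound for every $\alpha\ge 2/3$.

## 1 Introduction

A common way to sell many items is to hold a separate auction for each. In simultaneous 2nd price auctions (S2PA), each of $n$ bidders places one bid on each of $m$ items, and each item goes to its highest bidder at the second highest bid. Valuations are combinatorial, so bidders have to strategize. Since the work of Christodoulou, Kovács and Schapira [6], the format has been evaluated by its *price of anarchy* (PoA), the fraction of the optimal welfare obtained in the worst equilibrium.

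**Background.** Even a single 2nd price auction has arbitrarily bad equilibria. The literature therefore considers only equilibria that satisfy *no overbidding* (NOB). Feldman and Shabtai [10] introduced the complementary condition of *no underbidding* (NUB) and supported it by a weak dominance argument. Table 1 lists the resulting guarantees, along with those of simultaneous 1st price auctions (S1PA).

| Auction | Condition | XOS | Subadditive |
|---|---|---|---|
| S2PA | NOB | $1/2$ [6] | $1/4$ [8] |
| S2PA | NUB | $1/2$ [10] | $1/2$ [10] |
| S2PA | NOB and NUB | $2/3$ [10] | $1/2$ [10] |
| S1PA | none | $1-1/e$ [16] | $1/2$ [8] |

*Table 1: Previous Bayesian guarantees for independent valuations. NUB refers to the set version of the condition.*

### 1.1 Can the Assumptions Be Satisfied?

For a single item, the assumptions discard implausible equilibria and keep the truthful one. They are meant to play the same role for many items, as in the following example.

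**Example 1.1.** There are $k$ pairs of items and one more item $z$. A unit-demand *blocker* has value 5 for $z$ and 4 for any other item. Each pair has its own unit-demand *small bidder*, who has value 1 for either item of that pair.

In one equilibrium, the blocker bids 5 on $z$, each small bidder bids 1 on one item of her pair, and all other bids are 0. It satisfies NOB and NUB, and its welfare is $k+5$. In another, the blocker bids 4 on everything and the small bidders bid 0. It violates both conditions, and its welfare is 5.

Discarding the second equilibrium is informative as long as an equilibrium of the first kind remains. With full information and XOS valuations, one always does [6, 10]. With subadditive valuations, a pure one may not [2].

Less is known under incomplete information. Best responses can require overbidding [8, 13]. Syrgkanis and Tardos [16] therefore treat NOB as a refinement of equilibrium, since forbidding overbids creates artificial equilibria, and they caution that the refined set might be empty. The same convention is used in current work [12]. Feldman and Shabtai [10] note that a discretized auction has a mixed equilibrium and that some bid profile satisfies both conditions. This leaves open whether an equilibrium satisfies them.

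The closest negative result is due to Feldman, Fu, Gravin and Lucier [8, Appendix C]. They show that *some* equilibrium in undominated strategies can lose a factor of $\Omega(n)$. This is consistent with the view that S2PA always has good equilibria, and that a stronger refinement would select them.

**Main Question.** *Does S2PA always have a reasonable equilibrium with high welfare? If not, what can second price auctions guarantee without NOB or NUB?*

### 1.2 Our Contribution

Call a bidder *idle* if her valuation is identically zero. An equilibrium satisfies *no idle bidding* (NIB) if idle bidders bid zero. NIB places no restriction on a bidder who has any value for anything. It holds in every equilibrium in undominated strategies, and it is automatic if an idle bidder is one who did not show up.

**Equilibrium existence.** We answer the first question negatively. Adding rare types to Example 1.1 eliminates its good equilibrium and preserves the bad outcome.

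**Theorem [every equilibrium is inefficient]:** There are markets with independent unit-demand and additive valuations in which:

- every Bayes Nash equilibrium satisfying NIB obtains an $O(1/m)$ fraction of the optimal welfare, and such equilibria exist;
- no Bayes Nash equilibrium satisfies NOB, even if the condition is relaxed by a factor of $\Omega(m)$;
- no Bayes Nash equilibrium satisfies NUB.

See Theorem 3.1. All the S2PA bounds in Table 1 are vacuous in these markets, as are bounds that allow overbidding by a constant factor [1]. No refinement that respects weak dominance can select a good equilibrium. If the seller adds an arbitrarily small reserve price, every equilibrium without exception is inefficient.

**Guarantees from the market.** NOB and NUB can be replaced by conditions on the valuation distributions.

**Theorem [uncertain participation]:** Suppose each bidder is idle with probability at least $\delta\le1/2$. Every equilibrium satisfying NIB obtains a $\delta$ fraction of the optimal welfare for XOS valuations, and $\delta/8$ for subadditive valuations. No fraction above $\delta$ can be guaranteed, even for the best such equilibrium (Theorem 4.1).

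Thus participation with probability $1/2$ recovers the bound of [6] without NOB. Symmetry is another substitute. For i.i.d. bidders, symmetric equilibria of S2PA achieve the S1PA bounds of Table 1 with no restriction on bids (Theorem 4.2).

**Guarantees from the auction.** A seller can also remove the need for any assumption while keeping each auction truthful. With probability $1-2\theta$, our *top-two auction* is a 2nd price auction. Otherwise it sells to a random one of the two highest bidders at the third highest bid.

**Theorem [truthful auctions that compose]:** For $0<\theta\le1/3$, the top-two auction is universally truthful and $(1-\theta)$-efficient. When it is run on all items simultaneously, every equilibrium obtains a $\theta$ fraction of the optimal welfare for XOS valuations, and $\Omega(\theta)$ for subadditive valuations. Among guarantees that extend to approximate equilibria, the XOS tradeoff is optimal over all truthful auctions (Theorems 5.1 and 5.2).

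| Setting | Equilibria | XOS | Subadditive |
|---|---|---|---|
| S2PA | worst or best undominated | $\Theta(1/m)$ | $\Theta(1/m)$ |
| S2PA, idle probability $\ge\delta$ | worst or best NIB | exactly $\delta$ | between $\delta/8$ and $\delta$ |
| S2PA, i.i.d. bidders | all symmetric | $\ge 1-1/e$ | $\ge 1/2$ |
| Top-two auctions, $\theta=1/3$ | all | $\ge 1/3$ | $\ge 1/12$ |

*Table 2: New results, all for independent valuations.*

### 1.3 Our Techniques

**Forcing the bad outcome.** The good equilibrium of Example 1.1 sustains itself: serious bids by the small bidders make blocking expensive. We break it in three steps.

1. Rare competitors force the blocker's bid on each paired item to be either negligible or too high for a small bidder to beat.
2. A serious bid is then almost useless to a small bidder. A small risk of paying for a redundant item makes her bid very little.
3. Blocking is now almost free. The blocker bids high everywhere, as insurance against the event that only one item is affordable.

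As in Cai and Papadimitriou [4], additive bidders generate the prices we need. We do not assume that they bid truthfully. We show that they must bid nearly truthfully, using a finite analogue of Blume and Heidhues's uniqueness theorem for the Vickrey auction [3].

**Charging prices to revenue.** In a 2nd price auction, a bidder can face a high price while the seller earns nothing, so the revenue covering property of Hartline, Hoy and Taggart [11] fails. This happens only when exactly one bid is high. Uncertain participation and symmetry bound the probability of that event, and the top-two auction makes it harmless. For subadditive valuations we combine this observation with the sampled-price deviation of [8].

Uncertain participation was used in [9, 15] to prove efficiency as the supply of each good grows; here each item has a single copy. Lotteries among the highest bidders have been used to raise revenue [5] and to improve welfare under autobidding [14].

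## 2 Preliminaries

### 2.1 Auctions

There are $n\ge2$ bidders and $m$ items. Bidder $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$, called her *type*. Types are independent and utilities are quasi-linear.

In S2PA, bidder $i$ submits $b_i\in\mathbb R_+^m$. Her *price* for item $j$ is $p_{ij}=\max_{l\ne i}b_{lj}$. Each item goes to a highest bidder, who pays her price. Ties are broken separately for each item, by an arbitrary rule that may use independent coins. An item with no positive bid may remain unsold. We write $S_i$ for the set won by $i$.

A possibly mixed strategy profile is a *Bayes Nash equilibrium* (BNE) if every type almost surely submits a best response. We denote expected welfare, revenue and optimal welfare by $SW$, $REV$ and $OPT<\infty$.

A bid is *dominated* for a type if some other, possibly random, bid is never worse and is strictly better against some bids of the others. Every nonzero bid is dominated for an idle type, so undominated strategies satisfy NIB.

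**Definition 2.1 (No overbidding).** A profile satisfies $\gamma$-NOB if, for every bidder $i$ and every type $v_i$,
$$\mathbb E\Big[\sum_{j\in S_i}b_{ij}\ \Big|\ v_i\Big]\le\gamma\,\mathbb E[v_i(S_i)\mid v_i].$$

The strong and weak NOB conditions of [2, 6, 8, 10] all imply $1$-NOB. We do not consider the further relaxation that averages over a bidder's own types.

**Definition 2.2 (No underbidding [10]).** A profile satisfies *set no underbidding* (sNUB) if almost surely there is an optimal allocation $S^*$ such that, for every $i$,
$$\sum_{j\in S_i^*\setminus S_i}b_{ij}\ge v_i(S_i\cup S_i^*)-v_i(S_i).$$
*Item no underbidding* (iNUB) instead requires $b_{ij}\ge v_i(S_i\cup\{j\})-v_i(S_i)$ for each $j\in S_i^*\setminus S_i$.

For submodular valuations, summing over items shows that iNUB implies sNUB.

### 2.2 Valuation Classes

A valuation $v$ is *additive* if $v(S)=\sum_{j\in S}v(j)$, and *unit-demand* if $v(S)=\max_{j\in S}v(j)$. Both kinds are submodular. It is *XOS* if for every $S$ there is a nonnegative additive function $a\le v$ with $a(S)=v(S)$. It is *subadditive* if $v(S\cup T)\le v(S)+v(T)$. Submodular valuations are XOS, and XOS valuations are subadditive.

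We use two known facts about a subadditive $v$.

- **(F1)** [8] If $s,s'$ are i.i.d. random vectors, then $\mathbb E\,v(\{j\in S:s_j\le s'_j\})\ge v(S)/2$. Indeed, this set and the one obtained by exchanging $s$ and $s'$ have the same distribution, and together they cover $S$.
- **(F2)** (cf. [7]) Let $h$ be a positive integer. Split a set $A$ into blocks and keep each block independently with probability at least $1/h$. The kept items have expected value at least $v(A)/h$. Indeed, coloring the blocks uniformly with $h$ colors splits $A$ into $h$ identically distributed sets.

### 2.3 Two Basic Lemmas

**Lemma 2.1.** *In S2PA, suppose all marginal values of item $j$ for a type $v_i$ lie in $[w^-,w^+]$. Moving $b_{ij}$ to the nearest point of this interval never lowers her utility. Moreover, under any best response, she almost surely wins $j$ when $p_{ij}<w^-$ and does not win it when $p_{ij}>w^+$.*

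*Proof.* Raising a bid to $w^-$ can only add $j$ to her bundle, at a price of at most $w^-$. This is a strict gain whenever she was losing $j$ at a price below $w^-$. Lowering a bid to $w^+$ can only remove $j$, at a price of at least $w^+$. This is a strict gain whenever she was winning $j$ at a price above $w^+$. Under a best response, strict gains have probability zero. ∎

The next lemma is the standard route from deviations to welfare [8, 16]. It applies to any auction in which bidding zero costs nothing. Let $U_i(v)$ be the supremum of the expected utility that type $v$ of bidder $i$ can obtain against the others' strategies.

**Lemma 2.2.** *Consider a BNE. Suppose $r_1,\dots,r_m\ge0$ and $\mu\ge1$ satisfy $\sum_jr_j\le\mu\cdot REV$, and*
$$U_i(v)\ge\lambda v(S)-\sum_{j\in S}r_j\qquad\text{for all } i,\ v,\ S.$$
*Then $SW\ge(\lambda/\mu)\,OPT$.*

*Proof.* By independence, $U_i(v_i)$ depends only on $v_i$. Apply the hypothesis to each bidder's bundle in an optimal allocation, sum, and take expectations. This gives $SW-REV\ge\lambda\,OPT-\mu\,REV$. Equilibrium utilities are nonnegative, so $REV\le SW$ and the claim follows. ∎

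When $\mu=1$, the same proof gives $SW\ge\lambda\,OPT-n\Delta$ for any profile that satisfies the hypotheses and in which no bidder can gain more than $\Delta$ in expectation.

## 3 S2PA with Unit-Demand and Additive Valuations

This section proves our main result.

**Theorem 3.1.** *For every integer $k\ge1$ and every $\delta\in(0,1/2]$, there is a market with $m=2k+1$ items and $k+5$ bidders with the following properties. Valuations are independent and finitely supported, each is unit-demand or additive, and each bidder is idle with probability at least $\delta$. For every tie-breaking rule:*

*(a) There is a pure BNE in undominated strategies.*

*(b) Every BNE satisfying NIB has $SW\le(\delta+14/k)\,OPT$.*

*(c) No BNE satisfies $\gamma$-NOB with $\gamma\le k/2$.*

*(d) No BNE satisfies sNUB or iNUB.*

Taking $k\ge 2$ and $\delta=1/k$ gives the statement in the introduction.

### 3.1 The Market

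The items are $z$ and $k$ disjoint pairs $P_1,\dots,P_k$. We call the $2k$ paired items *main items*. Set
$$\varepsilon=\frac1{100k^2},\qquad \beta=\frac{\varepsilon}{10},\qquad \eta=\frac{\varepsilon^2}{100}.$$

There are $k$ small bidders, one blocker and four *background* bidders. Table 3 gives their types. Unlisted item values are zero, and each bidder is idle with her remaining probability.

| Bidder | Type | Probability | Valuation |
|---|---|---|---|
| Small bidder $\ell$ | active | $1-\delta$ | unit-demand: 1 for each item of $P_\ell$ |
| Blocker | regular | $1-\delta-2k\varepsilon$ | unit-demand: 5 for $z$, 4 for each main item |
| | $j$-trap, for each main $j$ | $\varepsilon$ each | additive: $2\beta$ for $j$ |
| Background | $j$-squeeze, for each main $j$ | $\varepsilon$ each | additive: 2 for $j$, 7 for every other item |
| | rare types | $\eta/4$ in total | additive, described below |

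*Table 3: The non-idle types.*

The rare types are equally likely. They are:

- a *probe* for each main item $j$ and each $u\in\{\eta,\beta,3\beta,\frac32,3\}$, with value $u$ for $j$;
- two *walls*, each with value 6 for every main item, and with values $\frac12$ and $6$, respectively, for $z$;
- one *faint* type, with value $\eta/2$ for every item.

Let $R$ be the event that some background bidder has a rare type. Then
$$\Pr[R]\le\eta,\qquad \Pr[\text{some background bidder is not idle}]\le 8k\varepsilon+\eta\le\frac{0.09}{k}.\tag{1}$$

The *levels* of a main item are $\eta,\beta,3\beta,\frac32,3,6$. The levels of $z$ are $\frac12$ and $6$. Every level of an item is the value of that item for some background type.

### 3.2 Calibrating the Bids

Call a profile *quiet* if idle types almost surely bid less than $\eta$ on every item.

**Lemma 3.1.** *A BNE is quiet if it satisfies NIB, or $\gamma$-NOB for some $\gamma$, or sNUB.*

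*Proof.* For NIB this is immediate. For the other two conditions, suppose that the idle type of bidder $i$ bids at least $\eta$ on $j$ with positive probability.

With positive probability she does so while everyone is idle. Then some idle bidder wins $j$ with a positive bid, which violates $\gamma$-NOB for every $\gamma$.

Also with positive probability, she does so while a background bidder $l\ne i$ is faint and everyone else is idle. By Lemma 2.1, $l$ does not win $j$. The only optimal allocation gives all items to $l$, so sNUB requires $l$ to place a positive bid on an item that she does not win. The winner of that item is idle and pays a positive price, contradicting Lemma 2.1. ∎

**Definition 3.1.** A profile is *calibrated* if the following hold for every bidder $i$, item $j$ and level $u$ of $j$.

- **(C1)** $\Pr[p_{ij}=u]>0$.
- **(C2)** A type whose marginal values for $j$ are all below $u$ almost surely bids at most $u$ on $j$. A type whose marginal values for $j$ are all above $u$ almost surely bids at least $u$.

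**Lemma 3.2.** *Every quiet BNE is calibrated.*

*Proof.* Fix $j$, a level $u$, and a background type $t$ with value $u$ for $j$. Idle types bid less than $\eta\le u$. Say that a background bidder *overshoots* if her type $t$ bids above $u$ on $j$ with positive probability, and *undershoots* if it bids below $u$ with positive probability.

Suppose two background bidders overshoot. With positive probability, both have type $t$ and bid above $u$ while everyone else is idle. One of them then wins $j$ at a price above $u$, contradicting Lemma 2.1. If two undershoot, the analogous event has one of them losing $j$ at a price below $u$, again a contradiction.

Hence at least two of the four background bidders almost surely bid exactly $u$ when they have type $t$. At least one of them is not $i$. With positive probability she has type $t$ and all other opponents of $i$ are idle. This proves (C1).

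The price $p_{ij}$ is independent of $i$'s type and bid. A violation of (C2) would therefore make $i$, with positive probability, win $j$ at a price above all her marginal values or lose it at a price below all of them. Lemma 2.1 excludes both. ∎

By (C2), the following bounds hold almost surely in a calibrated profile.

- **(B1)** A type with zero value for a main item bids at most $\eta$ on it.
- **(B2)** A $j$-trap bids in $[\beta,3\beta]$ on $j$.
- **(B3)** A $j$-squeeze bids in $[\frac32,3]$ on $j$ and at least 6 on every other item. A wall bids at least $\frac32$ on every main item.
- **(B4)** Apart from the regular blocker, squeezes and walls, every type bids at most $\frac12$ on $z$.

### 3.3 Forcing the Bad Outcome

In each of the next three lemmas, $b$ and $p$ denote the bid and the prices of the bidder under discussion.

**Lemma 3.3.** *In a calibrated profile, no best response of the regular blocker has $b_j\in(\eta,\frac32)$ for a main item $j$.*

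*Proof.* Suppose a best response does, and replace $b_j$ by 0. This changes nothing unless $p_j\le b_j<\frac32$.

In that case, (B3) shows that no squeeze or wall is present, so $p_z\le\frac12$ by (B4). The blocker's marginal value for $z$ is always at least 1, so by Lemma 2.1 she almost surely wins $z$. Given $z$, item $j$ is worthless to her. Thus the change almost surely does no harm.

When $p_j=\eta$, the change saves $\eta$. This event has positive probability by (C1), so the change is a strict improvement. ∎

**Lemma 3.4.** *Consider a calibrated profile in which the regular blocker's bids on main items avoid $(\eta,\frac32)$. Every best response of an active small bidder is at most $3\beta$ on both items of her pair.*

*Proof.* Let her pair be $\{x,y\}$, and suppose $b_x>3\beta$. Consider the deviation that bids $2\eta$ on both $x$ and $y$ and keeps her other bids. It suffices to compare the utility derived from the pair.

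We claim that outside $R$, neither $p_x$ nor $p_y$ lies in $(\eta,\beta)$, and
$$\min(p_x,p_y)\le\eta\qquad\text{or}\qquad\min(p_x,p_y)\ge\tfrac32.$$
If a squeeze is present, both prices are at least $\frac32$. Otherwise all background bidders are idle, and by (B1) only the blocker can raise a price above $\eta$. A regular blocker who does so bids at least $\frac32$. A trap does so on at most one main item, where it bids at least $\beta$. This proves the claim.

We now compare the two bids, noting that $2\eta<\beta$.

- Outside $R$, if $\min(p_x,p_y)\le\eta$, the deviation yields at least $1-2\eta$, and the original bid yields at most 1.
- Outside $R$, if $\min(p_x,p_y)\ge\frac32$, the deviation yields 0, and the original bid yields at most 0.
- On $R$, the deviation yields at least 0, and the original bid yields at most 1.

Finally, consider the event that the blocker is an $x$-trap and all background bidders are idle. It falls under the first case and has probability at least $\varepsilon/2$ by (1). On this event, the original bid wins $x$ at a price of at least $\beta$ by (B2), so it yields at most $1-\beta$.

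The expected gain from deviating is therefore at least
$$\frac{\varepsilon\beta}{2}-2\eta-\Pr[R]\ \ge\ \frac{\varepsilon^2}{20}-\frac{3\varepsilon^2}{100}\ >\ 0.\qquad∎$$

**Lemma 3.5.** *Consider a calibrated profile in which the small bidders bid at most $3\beta$ on every main item. Every best response of the regular blocker is at least $\frac32$ on every main item.*

*Proof.* Suppose a best response has $b_j<\frac32$ for a main item $j$. By Lemma 3.3, $b_j\le\eta$. Raise $b_j$ to 4. This can only add $j$ to her bundle, and on $R$ it costs at most 4. Outside $R$ there are three cases.

- All background bidders are idle. Then $p_j\le3\beta$, and she loses at most $3\beta$.
- Some background bidder is a $j'$-squeeze with $j'\ne j$. Then $p_j\ge6$, and nothing changes.
- Some background bidder is a $j$-squeeze, and each of the others is idle or a $j$-squeeze. Then $p_j\in[\frac32,3]$, and all other prices are at least 6. By Lemma 2.1 she almost surely won nothing before the change. She now wins $j$ and gains at least $4-3=1$.

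The last case has probability at least $\varepsilon/2$ by (1). Her expected gain is at least
$$\frac\varepsilon2-3\beta-4\eta=\frac\varepsilon5-\frac{\varepsilon^2}{25}>0,$$
a contradiction. ∎

*Proof of Theorem 3.1(b)–(d).* All valuations are submodular, so iNUB implies sNUB. By Lemma 3.1, it suffices in each part to consider a quiet BNE. Lemmas 3.2–3.5 and (B1) show that, almost surely,
$$\text{on every main item, small bidders bid at most }3\beta\text{ and the regular blocker bids at least }\tfrac32.\tag{2}$$

(b) A small bidder obtains value only if she is active and the blocker is not regular. The small bidders therefore contribute at most
$$k(1-\delta)(\delta+2k\varepsilon)\le\delta(1-\delta)k+0.02$$
to the welfare. The blocker contributes at most 5. The background bidders together never obtain more than $7m\le21k$, so by (1) they contribute at most $1.89$. Hence $SW\le\delta(1-\delta)k+7$. Since $OPT\ge(1-\delta)k\ge k/2$, the bound follows.

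(c) With probability at least $0.9$, all background bidders are idle. The regular blocker then wins all $2k$ main items, with bids summing to at least $3k$. Her expected sum of winning bids is thus at least $2.7k$, while her value is at most 5. This violates $\gamma$-NOB for $\gamma\le k/2$.

(d) With positive probability the blocker is regular, all small bidders are active, and all background bidders are idle. Every optimal allocation then gives $z$ to the blocker and gives each small bidder a set of main items worth 1. By (2), a small bidder wins no main item, and her bids on main items sum to at most $6k\beta<1$. This violates sNUB. ∎

### 3.4 Equilibrium Existence and Tightness

*Proof of Theorem 3.1(a).* Call a bid *in range* if each coordinate lies between the smallest and largest marginal values of its item. For an additive type, including the idle type, this means bidding truthfully. Every profile of in-range bids is calibrated: (C2) is immediate, and (C1) follows by letting all opponents but one background bidder be idle.

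Against pure strategies, prices take finitely many values. Expected utility then takes finitely many values as the bid varies, so a best response exists. By Lemma 2.1, it can be chosen in range. It can also be chosen positive on every item of positive value, since a zero bid can be raised slightly without reaching any positive price. All best responses below are chosen in this way.

Start with every type bidding $v(j)$ on each item $j$. Replace the bid of each active small bidder by a best response. These replacements concern disjoint pairs and do not affect one another. By Lemma 3.4, the new bids are at most $3\beta$.

Next replace the regular blocker's bid by a best response. By Lemma 3.5, it is at least $\frac32$ on every main item. An in-range bid of a small bidder is at most 1, so it loses to the regular blocker both before and after this change. The small bidders therefore still best respond, and we have a pure BNE.

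It remains to check that the bids are undominated. Truthful bids are dominant for additive types. Let $b$ be the bid of an active small bidder or of the regular blocker, and let $j$ be an item she values. Consider two kinds of price vectors, with all unspecified prices above 5.

- Item $j$ has a price $t<b_j$. Then $b$ achieves the highest possible utility, and any bid that loses $j$ does strictly worse.
- Item $j$ has a price $t>b_j$, and another item she values is free. If she is the blocker and $j\ne z$, let the free item be $z$. Then $b$ achieves the highest possible utility, and any bid that wins $j$ does strictly worse. For $j=z$ this uses $t>b_z\ge1$.

So a random bid that is never worse than $b$ almost surely agrees with $b$ on every item she values. On the other items $b$ is zero, which is always optimal. Hence $b$ is undominated. ∎

The rate $1/m$ cannot be improved.

**Proposition 3.1.** *With subadditive valuations, every BNE of S2PA in undominated strategies has $SW\ge OPT/(2m)$.*

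*Proof.* Marginal values for $j$ are at most $v_i(j)$, so higher bids are dominated. Every price is therefore at most the realized welfare $W$. If bidder $i$ deviates to bidding her value on her favorite item only, she obtains at least $(\max_jv_i(j)-W)^+$. Summing over bidders gives
$$SW\ge\mathbb E\big[\max_{i,j}v_i(j)\big]-SW\ge OPT/m-SW.\qquad∎$$

**Remarks.**

1. *Some condition is needed in (b).* Let each small bidder bid 100 on her pair and the blocker bid 100 on $z$, regardless of type, with all other bids zero. This is a BNE with high welfare. It relies on large bids by bidders who want nothing.

2. *A reserve price removes the condition.* Suppose each item has a reserve $r\in(0,\eta)$, and include $r$ in the maximum that defines $p_{ij}$. Every BNE is then quiet, since otherwise some idle bidder would pay at least $r$ with positive probability. The proof from Lemma 3.2 onward is unchanged, so (b) holds for every BNE.

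3. *Discretization does not help.* Our deviations change bids only to multiples of $\eta/2$ in $[0,7]$. Parts (b)–(d) therefore hold on every bid grid that contains these numbers.

4. *Six bidders suffice for (b).* Merge the small bidders into one bidder who is idle with probability $\delta$ and otherwise values a set by the number of pairs it meets. Her valuation is submodular and her utility separates over pairs, so the same proof applies.

## 4 S2PA with Uncertain Participation or Symmetric Bidders

Fix a BNE. Let $N_j(t)$ be the number of bids on $j$ that exceed $t$. The expected revenue from $j$ is
$$REV_j=\int_0^\infty\Pr[N_j(t)\ge2]\,dt.$$

**Lemma 4.1.** *Suppose valuations are XOS and $\Pr[p_{ij}\le t]+\Pr[N_j(t)\ge2]\ge\lambda$ for all $i,j$ and $t\ge0$. Then $SW\ge\lambda\,OPT$.*

*Proof.* Given $v$ and $S$, take an additive $a\le v$ with $a(S)=v(S)$. Bidding $a_j$ on each $j\in S$ and zero elsewhere yields at least
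$$\sum_{j\in S}\mathbb E(a_j-p_{ij})^+=\sum_{j\in S}\int_0^{a_j}\Pr[p_{ij}\le t]\,dt\ge\lambda v(S)-\sum_{j\in S}REV_j.$$
Apply Lemma 2.2 with $r_j=REV_j$ and $\mu=1$. ∎

### 4.1 Uncertain Participation

**Theorem 4.1.** *Suppose each bidder is idle with probability at least $\delta\in(0,1/2]$. Every BNE satisfying NIB has $SW\ge\delta\,OPT$ for XOS valuations, and $SW\ge(\delta/8)\,OPT$ for subadditive valuations. No factor above $\delta$ holds in all such markets, even for the best BNE satisfying NIB.*

*Proof.* The last claim follows from Theorem 3.1 as $k\to\infty$.

*XOS valuations.* Fix $j$ and $t\ge0$, and let $q_l=\Pr[b_{lj}>t]\le1-\delta$. By independence,
$$\Pr[N_j(t)=1]\le\Pr[N_j(t)\text{ is odd}]=\frac{1-\prod_l(1-2q_l)}{2}.$$
Every factor lies in $[-(1-2\delta),1]$. If the product is negative, it has a negative factor, so the product is at least $-(1-2\delta)$. Thus $\Pr[N_j(t)=1]\le1-\delta$. Since $N_j(t)=0$ implies $p_{ij}\le t$, Lemma 4.1 applies with $\lambda=\delta$.

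*Subadditive valuations.* Let $h=\lceil1/\delta\rceil$. Each bid vector is zero with probability at least $1/h$. We may therefore generate the equilibrium bids by drawing independent vectors $\hat b_1,\dots,\hat b_n$ and then erasing each, independently, with probability exactly $1/h$.

Let $s_j$ be the second highest of $\hat b_{1j},\dots,\hat b_{nj}$. The two highest both survive with probability $(1-1/h)^2$, so
$$REV\ge(1-1/h)^2\sum_j\mathbb E s_j.$$

Given $v$ and $S$, let bidder $i$ draw an independent copy $s'$ of the vector $s$ and bid $s'_j+\xi$ on each $j\in S$, where $\xi>0$. Put $A=\{j\in S:s_j\le s'_j\}$. Split $A$ into blocks according to which bidder has the highest $\hat b$ on the item, breaking ties by index.

If that bidder's vector is erased, $i$ wins the whole block. By (F2) and (F1), her expected value is at least $v(S)/(2h)$. She pays at most her bids. Letting $\xi\to0$ gives
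$$U_i(v)\ge\frac{v(S)}{2h}-\sum_{j\in S}\mathbb Es_j.$$

Lemma 2.2 yields the factor $(h-1)^2/(2h^3)$. For $h=2$ this is $1/16=\delta/8$. For $h\ge3$ we have $\delta<1/(h-1)$, so the factor is at least $\frac\delta2(1-1/h)^3\ge\frac{4\delta}{27}\ge\frac\delta8$. ∎

### 4.2 Symmetric Bidders

**Theorem 4.2.** *With i.i.d. valuations, every symmetric BNE of S2PA has $SW\ge(1-1/e)\,OPT$ for XOS valuations, and $SW\ge OPT/2$ for subadditive valuations.*

*Proof.* Fix $j$ and $t$, and let $q$ be the common probability of bidding above $t$ on $j$. Then
$$\Pr[p_{ij}\le t]+\Pr[N_j(t)\ge2]=1-(n-1)q(1-q)^{n-1}\ge1-1/e.$$
Lemma 4.1 gives the XOS bound.

For the subadditive bound, let $w_l=q(1-q)^{l-1}$. Conditioning on the first bidder whose bid exceeds $t$,
$$\Pr[N_j(t)\ge2]=\sum_{l=1}^{n-1}w_l\big(1-(1-q)^{n-l}\big)\ge\sum_{1\le l\le l'\le n-1}w_lw_{l'}\ge\frac12\Pr[p_{ij}>t]^2.$$
Let $p$ be bidder $i$'s price vector and $p'$ an independent copy. Integrating over $t$ gives $\frac12\mathbb E\min(p_j,p'_j)\le REV_j$.

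Given $v$ and $S$, let $i$ toss a fair coin and bid either $p'_j+\xi$ on all $j\in S$, or $(p'_j-\xi)^+$ on all $j\in S$. As $\xi\to0$, and apart from extra items obtained for free, she wins
$$A_\le=\{j\in S:p_j\le p'_j\}\qquad\text{or}\qquad A_<=\{j\in S:p_j<p'_j\}.$$
Exchanging $p$ and $p'$ turns $A_<$ into $S\setminus A_\le$. Her expected value in the limit is therefore at least $v(S)/2$.

Her payment for $j$ is at most $\min(p_j,p'_j)+\xi$. By dominated convergence and the same exchange, its expectation tends to
$$\tfrac12\mathbb E\big[p_j\mathbf 1_{p_j\le p'_j}+p'_j\mathbf 1_{p'_j<p_j}\big]=\tfrac12\mathbb E\min(p_j,p'_j)\le REV_j.$$
Apply Lemma 2.2 with $\lambda=1/2$ and $\mu=1$. ∎

## 5 Truthful Auctions That Compose

We now drop all conditions on participation, symmetry and bids, and change the single-item auction instead. The *composition* of a single-item auction runs it on every item simultaneously, with independent coins.

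Let $x_i(b)$ and $\pi_i(b)$ be bidder $i$'s winning probability and expected payment. We require $0\le\pi_i(b)\le b_ix_i(b)$. The auction is *truthful* if bidding one's value always maximizes expected utility. It is *universally truthful* if it is a distribution over deterministic truthful auctions. It is *$\alpha$-efficient* if $\sum_ib_ix_i(b)\ge\alpha\max_ib_i$ for all $b$.

### 5.1 The Top-Two Auction

**Definition 5.1 (Top-two auction).** Fix $\theta\in(0,1/3]$ and rank the bids, breaking ties by index. With probability $1-2\theta$, run a 2nd price auction. With probability $2\theta$, draw a uniformly random priority order on the bidders, and sell to whichever of the two highest bidders has higher priority. She pays the third highest bid, or zero if $n=2$.

**Theorem 5.1.** *The top-two auction is universally truthful and $(1-\theta)$-efficient. Every BNE of its composition has $SW\ge\theta\,OPT$ for XOS valuations, and $SW\ge OPT/(4\lceil1/\theta\rceil)$ for subadditive valuations.*

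*Proof.* Fix a priority order and the bids of $i$'s opponents. If $i$ enters the top two, her companion is the highest opponent, whose identity does not depend on $i$'s bid. If that opponent has higher priority, $i$ cannot win. Otherwise she faces a posted price, the second highest opposing bid. So the lottery is truthful for every priority order. Overall, the highest bidder wins with probability $1-\theta$ and the second highest with probability $\theta$.

Now fix a BNE of the composition, and let $s_j$ be the second highest bid on $j$. The 2nd price branch gives
$$REV\ge(1-2\theta)\sum_j\mathbb Es_j.\tag{3}$$
The second highest bid among $i$'s opponents is at most $s_j$. Hence, if $i$ deviates to a bid above $s_j$, she wins $j$ through the lottery with probability $\theta$, at a price of at most $s_j$.

*XOS valuations.* Given $v$ and $S$, take an additive $a\le v$ with $a(S)=v(S)$, and let $i$ bid $a_j$ on each $j\in S$. She never pays more than her bid, so
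$$U_i(v)\ge\theta\sum_{j\in S}\mathbb E(a_j-s_j)^+\ge\theta v(S)-\theta\sum_{j\in S}\mathbb Es_j.$$
Since $\theta\le1-2\theta$, inequality (3) lets us apply Lemma 2.2 with $r_j=\theta\,\mathbb Es_j$ and $\mu=1$.

*Subadditive valuations.* Let $h=\lceil1/\theta\rceil$. Let $i$ bid $s'_j+\xi$ on each $j\in S$, where $s'$ is an independent copy of $s$. Given all bids, she wins each item of $\{j\in S:s_j\le s'_j\}$ independently with probability at least $1/h$. She wins no item with probability above $1-\theta$. By (F1) and (F2), letting $\xi\to0$,
$$U_i(v)\ge\frac{v(S)}{2h}-(1-\theta)\sum_{j\in S}\mathbb Es_j.$$
Since $1-\theta\le2(1-2\theta)$, Lemma 2.2 applies with $\mu=2$. ∎

**Remark.** This guarantee does not suffer from the existence problem of Section 3. With finitely many types and a finite bid grid, a mixed BNE exists by Nash's theorem, and there is no further condition for it to satisfy. If the grid has step $\xi$ and extends above all values, rounding the deviations up preserves the XOS bound within an additive $m\xi$.

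### 5.2 Optimality

By the observation after Lemma 2.2, the XOS bound of Theorem 5.1 is *stable*: if no bidder can gain more than $\epsilon\cdot OPT$, the welfare is at least $(\theta-n\epsilon)\,OPT$. No truthful auction with the same single-item efficiency has a better stable guarantee.

**Theorem 5.2.** *Consider any truthful, $\alpha$-efficient single-item auction with $\alpha>0$, and any $\epsilon>0$. There are a full-information XOS market and a bid profile of the composition in which no bidder can gain more than $\epsilon\cdot OPT$, and $SW\le(1-\alpha+\epsilon)\,OPT$.*

*Proof.* Let $\tau=\epsilon/3$. Bidders $3,\dots,n$ are idle and bid zero, and we omit them from the notation.

We first find a bid that is nearly free when unopposed. By truthfulness, $x_1(t,0)$ is nondecreasing in $t$, and for $0<t<B$,
$$Bx_1(B,0)-\pi_1(B,0)\ge Bx_1(t,0)-t.$$
Letting $t\to0$ gives $\pi_1(B,0)\le B\,(x_1(B,0)-x_1(0^+,0))$. We can therefore choose $B>0$ small enough that $\pi_1(B,0)\le\tau^2B$.

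Set $w=\tau B$ and $c=1-\alpha+\tau$. Efficiency at the bids $(B,w)$ gives $\alpha B\le B(1-x_2(B,w))+w$, so $x_2(B,w)\le c$.

The market has two disjoint sets $J$ and $Z$ of $k$ items each. Bidder 1 is idle, and bidder 2 has the XOS valuation
$$v(S)=\max\big\{\,w|S\cap J|,\ \ cwk\cdot\mathbf 1[S\cap Z\ne\emptyset]\,\big\}.$$
Thus $OPT\ge wk$. Bidder 1 bids $B$ on each item of $J$, bidder 2 bids $\tau w$ on each item of $Z$, and all other bids are zero. Take $k$ large enough that $1/\sqrt k\le\tau$ and $c(1-\alpha)^k\le\tau$.

Bidder 1 pays at most $k\tau^2B=\tau wk$, which bounds her gain from deviating. Bidder 2 wins each item of $Z$ with probability at least $\alpha$, and pays at most $\tau wk$ in total. Her utility is at least $(c-2\tau)wk$.

Now consider any bid of bidder 2. Let $X$ be the number of items of $J$ that she wins, and $\Pi\ge0$ her expected payment on $J$. Truthfulness at value $w$, applied to each item, gives $w\,\mathbb EX-\Pi\le cwk$. Independence across items gives $\mathbb E|X-\mathbb EX|\le\sqrt k$. Her utility is therefore at most
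$$\max\{w\,\mathbb EX,\ cwk\}+w\sqrt k-\Pi\le(c+\tau)wk.$$

So she can gain at most $3\tau wk\le\epsilon\cdot OPT$. The welfare equals her utility plus her payment, which is at most $(c+2\tau)wk\le(1-\alpha+\epsilon)\,OPT$. ∎

**Corollary 5.1.** *For every $\alpha\in[2/3,1]$, the best stable XOS guarantee of a composed truthful $\alpha$-efficient auction is exactly $1-\alpha$. Over all truthful single-item auctions, the best stable XOS guarantee lies between $1/3$ and $1/2$.*

*Proof.* The first claim combines Theorems 5.1 and 5.2 with $\theta=1-\alpha$; for $\alpha=1$ only the latter is needed. For the second, let $\alpha$ be the exact efficiency of a truthful auction. Truthful bidding on a single item is an equilibrium, so its stable guarantee is at most $\min(\alpha,1-\alpha)\le1/2$. ∎

In particular, no truthful auction matches the stable $1-1/e$ guarantee of S1PA.

Two questions remain open. One is the exact constant between $1/3$ and $1/2$ in Corollary 5.1. The other is whether Theorem 3.1 holds when every valuation is unit-demand, since our construction uses additive types to correlate prices across items.
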